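# Birth of a Soliton from Radiation in One-Dimensional Bose Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a bright soliton emerges after an interaction quench just above the threshold for its creation. For the attractive nonlinear Schrödinger equation we prove a large-time asymptotic formula that is uniform in the distance $\varepsilon$ to the threshold, with no relation imposed between $\varepsilon$ and $t$. The soliton leaves no leading-order trace in the density until the time $t_*=(2\pi\varepsilon^2)^{-1}\log[2/(e\pi\varepsilon)]$. It then appears as a sequence of Peregrine rogue waves, timed by the zeros of the Airy function, which develops into ordinary soliton breathing. The scenario holds for general exponentially localized profiles with a simple threshold, and it recurs at every half-integer value of the quench parameter.

## I. Introduction

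A sudden change of the coupling in an attractive one-dimensional Bose gas turns a bright soliton into a mixture of solitons and radiation. At the mean-field level this is the initial value problem for the nonlinear Schrödinger equation (NLSE) with the profile $\eta\,\mathrm{sech}\,x$ [1,2]. A new soliton is created whenever $\eta$ passes a half-integer.

Miao, Ilievski and Gamayun [1] approximated the relaxation by applying a Darboux transformation to the Zakharov–Manakov asymptotics [3]. They noted that this asymptotics diverges at the threshold $\eta=1/2$, where the scattering coefficient $a$ has a real zero, and left the corresponding analysis open.

For a fixed profile without real zeros of $a$, rigorous asymptotics with solitons and radiation were obtained by Borghese, Jenkins and McLaughlin [4]. Breathing was also studied by Holmer and Zworski [5]. Malomed [6] considered wave packets near the threshold in a logarithmic approximation. For a fixed profile with real zeros, Kamvissis [7] found decay of order $(\log t/t)^{1/2}$.

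The results for fixed profiles cannot describe the creation of a soliton, since the limits $t\to\infty$ and $\varepsilon=\eta-1/2\to0$ do not commute. Here we prove a formula that is uniform in both parameters, Eqs. (13) and (14). From it we obtain the time at which the soliton appears, Eq. (15), and its shape at that time, Eq. (19), which is the Peregrine solution [8]. To our knowledge these results are new. Peregrine peaks also occur at the semiclassical gradient catastrophe, where Bertola and Tovbis [9] located them at poles of a Painlevé I transcendent. In our problem there is no small dispersion parameter, and the peaks are produced by a single eigenvalue.

The idea of dressing a radiative solution is taken from Ref. [1]. The radiation is treated by nonlinear steepest descent [10] with a genus-zero model, as in Ref. [7], and with phase and Airy constructions familiar from semiclassical theory [11]. We avoid dividing by $a$ near its zero, in the spirit of Ref. [12], and estimate errors with a $\bar\partial$ equation [13].

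Section II contains the uniform formula and its consequences. Section III treats the higher thresholds, and Sec. IV concludes. The formula is proved in Appendices A–D.

## II. Attractive interaction near the threshold

We consider
$$i\psi_t+\psi_{xx}+2|\psi|^2\psi=0. \tag{1}$$
Let $\psi_\eta$ be the solution with initial profile $\eta\,\mathrm{sech}\,x$. The field of Ref. [1], at coupling $-1$, is $\eta^{-1}\psi_\eta(x/\eta,t/\eta^2)$.

We use the following standard facts [14]. The auxiliary linear problem is
$$F_x=(-ik\sigma_3+Q)F,\quad F_t=[-2ik^2\sigma_3+2kQ+i\sigma_3(Q_x-Q^2)]F,\quad Q=\begin{pmatrix}0&\psi\\-\bar\psi&0\end{pmatrix}. \tag{2}$$
Put $\theta=kx+2k^2t$ and $f^*(k)=\overline{f(\bar k)}$. The Jost solutions $J_-=(u,\tilde u)$ and $J_+=(\tilde v,v)$ behave as $e^{-i\theta\sigma_3}$ for $x\to-\infty$ and $x\to+\infty$, respectively. They have unit determinant, and
$$J_-=J_+\begin{pmatrix}a&-b^*\\ b&a^*\end{pmatrix},\qquad J_\pm(k)=\sigma_2\overline{J_\pm(\bar k)}\sigma_2, \tag{3}$$
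where $a,b$ do not depend on $x,t$. The functions $u,v,a$ are analytic for $\mathrm{Im}\,k>0$. As $k\to\infty$ in the closed upper half-plane,
$$ue^{i\theta}\to(1,0)^T,\qquad ve^{-i\theta}\to(0,1)^T,\qquad 2ik\,v_1e^{-i\theta}\to\psi. \tag{4}$$

*Class of profiles.* Fix $K>0$ and $0<w\le1/2$. We take a Schwartz initial profile that is $O(e^{-3w|x|})$. Then $J_\pm(0,0,k)$ is analytic for $|\mathrm{Im}\,k|\le w$. So is $J_\pm(x,t,k)$, because the propagator of (2) is entire in $k$. We assume that, for a small real $\varepsilon$,
$$a(k)=\frac{k-i\varepsilon}{k+i}\,e^{f(k)},\qquad b(i\varepsilon)=-1,\qquad |f|,\,|b|\le\frac{K}{1+|k|}. \tag{5}$$
Here $f$ is analytic and obeys its bound for $\mathrm{Im}\,k\ge-w$, and $b$ obeys its bound for $|\mathrm{Im}\,k|\le w$. There is one soliton for $\varepsilon>0$ and none for $\varepsilon\le0$.

This describes a single simple zero of $a$ crossing the real axis. A boost makes the zero imaginary. Since $bb^*=1$ at the zero, $|b(i\varepsilon)|=1+O(\varepsilon)$, so a bounded translation and a phase rotation give $b(i\varepsilon)=-1$.

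For the quench with $\eta=1/2+\varepsilon$ one has [2]
$$a=\frac{\Gamma(\frac12-ik)^2}{\Gamma(-\varepsilon-ik)\Gamma(1+\varepsilon-ik)},\qquad b=-\frac{\cos\pi\varepsilon}{\cosh\pi k}.$$
Thus (5) holds with $w=1/4$, uniformly for $|\varepsilon|\le1/8$, and $|a'(i\varepsilon)|=\pi+O(\varepsilon)$.

We work in the region
$$|\varepsilon|\le\delta,\qquad |x|\le\delta t,\qquad t\ge1/\delta. \tag{6}$$
The small number $\delta$ and all constants in estimates depend only on $K$ and $w$, unless stated otherwise.

### A. Solitonless background

Let $n(s)=-\pi^{-1}\log|a(s)|\ge0$ for real $s$. The Zakharov–Manakov density is $n(-x/4t)/2t$, which is infinite at $x=0$ when $\varepsilon=0$. To correct it, we introduce the following function of $\alpha=\xi+iR$, $R>0$:
$$\Theta=-2\xi x+(2R^2-4\xi^2)t+\int_{-\infty}^\infty\frac{n(s)\,ds}{|s-\alpha|}. \tag{7}$$
Appendix A shows that $\Theta$ has exactly one critical point with $\xi$ in a fixed neighborhood of zero. From now on $\xi$, $R$ and $\Theta$ are taken at this point. With $\nu=2tR^2$,
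$$\nu=\frac1\pi\log\frac1{|\varepsilon|+|\xi|+R}+O(1),\qquad \xi=-\frac{x}{4t}+O(R/\nu),\qquad R=O(t^{-1/3}). \tag{8}$$
In particular, $\nu\to\infty$ whenever $\varepsilon$, $x/t$ and $1/t$ tend to zero, at any relative rates. The radiation turns out to be the modulated plane wave $-iRe^{i\Theta}$.

### B. Interplay of the soliton and radiation

*Darboux transformation.* For $\varepsilon>0$ we first remove the soliton. Let $P$ be the orthogonal projector whose kernel is spanned by $v(i\varepsilon)=-u(i\varepsilon)$. Put
$$q=\frac{k-i\varepsilon}{k+i\varepsilon},\qquad D_0=1-\frac{2i\varepsilon P}{k+i\varepsilon},\qquad J^0_-=D_0^{-1}(u,q\tilde u),\qquad J^0_+=D_0^{-1}(q\tilde v,v).$$
The pole of $D_0^{-1}=1+2i\varepsilon P/(k-i\varepsilon)$ cancels on $u$ and $v$. By symmetry the other two columns are also regular.

The matrices $J^0_\pm$ satisfy (3) with $a$ replaced by $a_0=a/q$. They satisfy (4) with $\psi$ replaced by $\psi^0$, where
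$$\psi=\psi^0+4\varepsilon P_{12}. \tag{9}$$
Moreover $\tilde v^0(i\varepsilon)=P\tilde v(i\varepsilon)\ne0$. Hence $P$ is the projector onto the analytically continued Jost vector $\tilde v^0(i\varepsilon)$.

For $\varepsilon\le0$ we set $J^0_\pm=J_\pm$, $a_0=a$ and $\psi^0=\psi$. In both cases
$$a_0(k)=\frac{k+i|\varepsilon|}{k+i}\,e^{f(k)}. \tag{10}$$

*Uniform asymptotics.* For $\mathrm{Im}\,k>0$ define
$$H(k)=\sqrt{(k-\xi)^2+R^2}\left[x+2t(k+\xi)-\frac12\int_{-\infty}^\infty\frac{n(s)\,ds}{|s-\alpha|(s-k)}\right]. \tag{11}$$
The root is cut along $[\bar\alpha,\alpha]$ and behaves as $k$ at infinity. Put $y=(k-\xi)/iR$ and $\gamma=[(y-1)/(y+1)]^{1/4}$.

Let $Z=(-3H/2)^{2/3}$ be the branch with $Z\simeq2\nu^{2/3}(y-1)$ near $y=1$. It is analytic for $\mathrm{Re}\,y\ge1/\nu$ (Appendix B). Finally, with the principal root, let
$$\mu=\Big(Z\,\frac{y+1}{y-1}\Big)^{1/4},\qquad \tau=-\mu^2\,\frac{\mathrm{Ai}(-Z)}{\mathrm{Ai}'(-Z)}\bigg|_{k=i\varepsilon}. \tag{12}$$

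**Main result.** *For all profiles satisfying (5), uniformly in the region (6),*
$$\psi(x,t)=-ie^{i\Theta}\mathcal A+O(R/\nu), \tag{13}$$
*where*
$$\mathcal A=\begin{cases}R,&\varepsilon\le R/\nu,\\[4pt] R+2\varepsilon\,\dfrac{1-|\tau|^2+2i\,\mathrm{Re}\,\tau}{1+|\tau|^2},&\varepsilon>R/\nu.\end{cases} \tag{14}$$

The fraction is a smooth function on the Riemann sphere and equals $-1$ at $\tau=\infty$. The error is smaller than the radiation amplitude by a factor $1/\nu$, even when the soliton is much taller than the radiation.

### C. Birth of the soliton

Let $\varepsilon>0$. In this subsection all functions of $k$ are evaluated at $i\varepsilon$, so that $y=(\varepsilon+i\xi)/R$. Define
$$\nu_*=\frac1\pi\log\frac{2}{e\,\varepsilon\,|a'(i\varepsilon)|},\qquad t_*=\frac{\nu_*}{2\varepsilon^2},\qquad t_j=t_*+\frac{Z_j\,\nu_*^{1/3}}{2\varepsilon^2}. \tag{15}$$
Here $-Z_j$ are the zeros of $\mathrm{Ai}$, with $Z_1=2.338\ldots$ As the radiation spreads, the branch point $\alpha$ descends toward the real axis. It passes the eigenvalue $i\varepsilon$ at about the time $t_*$.

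*Latent stage.* We claim that, throughout (6),
$$|\psi|=R\,[1+O(\nu^{-1/3})]\qquad\text{for }t\le t_*. \tag{16}$$
The quenches $\eta=1/2\pm\varepsilon$ have the same function $n$. Up to the time $t_*$ they therefore have the same leading-order density, although only one contains a soliton.

To prove (16) we may assume $\varepsilon>R/\nu$. If $R+|\xi|\ge\varepsilon$, then either $y=1$ or $|\arg(y-1)|\ge\pi/4$. By (B4), either $Z=0$ or $|\arg(-Z)|\le4\pi/5$. If instead $R+|\xi|<\varepsilon$, then $\nu=\nu_*+O(1)$ by (8). Since $R^2\ge\varepsilon^2\nu/\nu_*$, this gives $y-1=O(1/\nu)$ and $|Z|\le1$.

In all these cases $\mathrm{Ai}'(-Z)/\mathrm{Ai}(-Z)=-(-Z)^{1/2}+O((1+|Z|)^{-1})$. Hence
$$1/\tau=\pm i\gamma^2+O\big(\nu^{-1/3}(1+|y|)^{-1}\big).$$
Since $\varepsilon\le R|y|$, the remainder changes $\mathcal A$ by $O(R\nu^{-1/3})$.

Put $s_1=1-|\gamma|^4$ and $s_2=2\,\mathrm{Im}\,\gamma^2$. Then $\varepsilon/R=\mathrm{Re}\,y=(1-|\gamma|^8)/(s_1^2+s_2^2)$. Substituting $1/\tau=\pm i\gamma^2$ into (14) gives
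$$\mathcal A/R=-(s_1\pm is_2)^2/(s_1^2+s_2^2),$$
which has modulus one. This proves (16).

*Peregrine stage.* Fix $M$, let $\varepsilon\to0$, and consider the window
$$\varepsilon|x|+\varepsilon^2|t-t_*|\le M\nu_*^{1/3}. \tag{17}$$
Constants may now depend on $M$. Equation (8) gives
$$\nu_*\,\frac t{t_*}\,\frac{R^2}{\varepsilon^2}=\nu_*-\frac1\pi\log(1+R/\varepsilon)+O(1).$$
This shows first that $R\le2\varepsilon$, and then that $\alpha-i\varepsilon=O(\varepsilon\nu_*^{-2/3})$.

We sharpen this using the critical point equations (A1). By (5),
$$n(\varepsilon s)=-\pi^{-1}\log\big(\varepsilon|a'(i\varepsilon)|\sqrt{1+s^2}\big)+O\big(\varepsilon+\log(1+\varepsilon|s|)\big).$$
Also $\frac14\int\log(1+s^2)(1+s^2)^{-3/2}ds=1-\log2$. At $\alpha=i\varepsilon$, the integrals in (A1) are therefore $I_1=\nu_*+O(\varepsilon)$ and $I_2=O(\varepsilon\log\varepsilon^{-1})$.

By the gradient bound (A3), at the critical point we have $2tR^2=\nu_*+O(\nu_*^{-2/3})$ and $(x+4t\xi)R=O(\nu_*^{-2/3})$. Consequently,
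$$y-1=\frac{2\varepsilon^2(t-t_*)-i\varepsilon x}{2\nu_*}+O(\nu_*^{-4/3}).$$
Equation (B3) now yields
$$Z=\frac{2\varepsilon^2(t-t_*)-i\varepsilon x}{\nu_*^{1/3}}+O(\nu_*^{-2/3}),\qquad \mu^2=2\nu_*^{1/3}[1+O(\nu_*^{-2/3})]. \tag{18}$$

Set $x=X/\varepsilon$ and $t=t_j+T/\varepsilon^2$, with $j$ fixed and $X,T$ bounded. Expanding $\mathrm{Ai}$ at its zero gives $\tau=4T-2iX+O(\nu_*^{-1/3})$. Since $\Theta$ is a critical value, its derivatives in $x$ and $t$ are $-2\xi$ and $2R^2-4\xi^2$. We obtain
$$\boxed{\ \psi\Big(\frac X\varepsilon,\ t_j+\frac T{\varepsilon^2}\Big)=\varepsilon\,e^{i\varphi_j+2iT}\left[\frac{4(1+4iT)}{1+4X^2+16T^2}-1+O(\nu_*^{-1/3})\right],\ } \tag{19}$$
where $\varphi_j=\Theta(0,t_j)-\pi/2$. This is the Peregrine solution. Its height $3\varepsilon$ exceeds the height $2\varepsilon$ of the final soliton.

There are no other peaks in the window. Let $\Delta=\min_j(\varepsilon|x|+\varepsilon^2|t-t_j|)$. The zeros of $\mathrm{Ai}$ are real and simple, so (18) implies $1+|\tau|\ge c(1+\Delta)$. Hence $|\psi|=\varepsilon[1+O((1+\Delta)^{-1})]$.

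*Breathing stage.* For the quench, $n$ is even. At $x=0$ we then have $\xi=0$, and both $Z$ and $\tau$ are real. Thus, for $\varepsilon>R/\nu$,
$$|\psi(0,t)|=\big|R+2\varepsilon e^{2i\arctan\tau}\big|+O(R/\nu). \tag{20}$$
The leading term equals $2\varepsilon+R$ at the zeros of $\mathrm{Ai}(-Z)$, and $|2\varepsilon-R|$ at those of $\mathrm{Ai}'(-Z)$. Since $Z\to\infty$ as $t\to\infty$, the rogue waves (19) are the first periods of the soliton breathing.

Once $\varepsilon/R-1$ exceeds a positive constant, the Airy asymptotics allow us to replace $\tau$ by $\gamma^{-2}\tan(\pi/4-H)$ in (20). This is the form of a Kuznetsov–Ma breather [15], here on a decaying background $R$.

## III. Higher thresholds

Let $\eta=m+1/2+\varepsilon$ with a fixed integer $m\ge1$, on which constants may depend. Put $\kappa_j=j+\varepsilon$ and $k_j=i\kappa_j$.

Recall the Darboux step [16]. If $P_j$ is the orthogonal projector onto a solution of (2) at $k_j$, then $\psi+4\kappa_j(P_j)_{12}$ solves (1). If that solution is $u\pm v$ and $a(k_j)\neq0$, the new Jost vectors are $D_ju$ and $D_jv$, with $D_j=1-2k_jP_j/(k+k_j)$.

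Take the potential $s\eta'\,\mathrm{sech}\,x$, with $s=(-1)^{j-1}$ and $\eta'=\kappa_j-1/2$. Direct substitution shows that
$$F=(\cosh x)^{\eta'}\,(e^{x/2},\,-se^{-x/2})^T$$
solves the $x$-equation at $k_j$. The step with this vector produces $-s(\eta'+1)\,\mathrm{sech}\,x$. Since $v(x)=\sigma_1u(-x)$, parity gives $F\propto u+(-1)^jv$. Hence the steps $j=1,\dots,m$ with these vectors turn $\psi_{1/2+\varepsilon}$ into $(-1)^m\psi_{m+1/2+\varepsilon}$ at all times.

Let $\Theta,R,H,\mathcal A$ be those of $\psi_{1/2+\varepsilon}$. With $e_\pm=(1,\pm1)^T$, define
$$N_{1,2}=\tfrac12(\gamma e_+\pm\gamma^{-1}e_-),\qquad W_j=\big[N_1e^{-iH}-i(-1)^jN_2e^{iH}\big]_{k=k_j}. \tag{21}$$
Let $\hat D_0$ be $D_0$ built from the projector onto $e_++i\tau e_-$, or the identity if $\varepsilon\le R/\nu$. Recursively, let $\hat P_j$ project onto $\hat D_{j-1}(k_j)\cdots\hat D_0(k_j)W_j$, and build $\hat D_j$ from $\hat P_j$. Then, uniformly in (6),
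$$\psi_{m+1/2+\varepsilon}=-i(-1)^me^{i\Theta}\Big[\mathcal A+4\sum_{j=1}^m\kappa_j(\hat P_j)_{12}\Big]+O(R/\nu). \tag{22}$$

To prove this, work in the gauge of Appendix C. By (C4), $W_j$ gives the direction of $u^0+(-1)^jv^0$ up to $O(R/\nu)$. By Appendix D, $\hat D_0$ has an error of the same size. For $l<j$, the singular values of $D_l(k_j)$ are $1$ and $(\kappa_j-\kappa_l)/(\kappa_j+\kappa_l)$. Each step therefore amplifies the error by a bounded factor, which gives (22).

The older solitons do not hide the birth of the new one. Consider the window (17) with $x\ge2\log\varepsilon^{-1}$. Expanding the root in (11) and using $n\in L^1$ gives $H(k_j)=\theta(k_j)+\Theta/2+O(1)$. Thus $\mathrm{Im}\,H(k_j)=\kappa_jx+O(1)$, and $W_j\propto N_1+O(\varepsilon^2)$.

At the points $k_j$, the vector $\hat D_0N_1$ is proportional to $(1,\bar{\mathcal A}/2ik)^T+O(\varepsilon^2)$. It follows that $4\kappa_1(\hat P_1)_{12}=-2\mathcal A+O(\varepsilon^2)$. Multiplication by $\hat D_1$ gives a vector of the same form with $\mathcal A$ replaced by $-\mathcal A$. By induction, and since the solutions are even in $x$,
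$$\psi_{m+1/2+\varepsilon}=\psi_{1/2+\varepsilon}+O(\varepsilon/\nu_*)\qquad\text{in (17), for }|x|\ge2\log\varepsilon^{-1}. \tag{23}$$
Equation (19) therefore holds at every threshold, outside a core much narrower than the rogue waves.

## IV. Conclusions

We have obtained large-time asymptotics that stay uniform as an eigenvalue emerges from the continuous spectrum. The soliton becomes visible when the radiation amplitude has fallen to half the soliton height, and it first appears as a train of Peregrine waves. The initial profile affects their times only through $\varepsilon$ and $|a'(i\varepsilon)|$.

The expansion parameter $1/\nu$ is only logarithmically small, so well-separated peaks require very small $\varepsilon$. For fixed $\varepsilon\ne0$ and $t\to\infty$, Ref. [4] gives a smaller error. We have treated a simple zero and the fixed cone (6) around its velocity. The simultaneous emergence of several eigenvalues is not covered.

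## Appendix A: The critical point

The equations $\partial_R\Theta=\partial_\xi\Theta=0$ read
$$2tR^2=I_1\equiv\frac12\int\frac{n(\xi+Rs)\,ds}{(1+s^2)^{3/2}},\qquad (x+4t\xi)R=I_2\equiv\frac12\int\frac{n(\xi+Rs)\,s\,ds}{(1+s^2)^{3/2}}. \tag{A1}$$
The $L^1$ norm of $n$ is bounded, by (5) and $|a|^2=1-|b|^2$.

Let $z=(k-\xi)/R=iy$ and $L(z)=\log a_0(k)$, with $L(\infty)=0$. Put $d=\big|\alpha+i|\varepsilon|\big|$ and $p=-(\xi+i|\varepsilon|)/R$. Then $\big|k+i|\varepsilon|\big|/d=|z-p|/|i-p|$, and $|i-p|\ge1$. For $|\xi|,R\le1$ and $\mathrm{Im}\,z\ge0$, Eq. (10) therefore gives
$$|L(z)-\log d|\le C\big[\log(2+|z|)+\log^+|z-p|^{-1}\big]. \tag{A2}$$
Since $n=-\mathrm{Re}\,L/\pi$ on the real axis,
$$I_1=-\pi^{-1}\log d+O(1),\qquad I_2=O(1),\qquad \nabla_{\xi,R}\,I_{1,2}=O(1/R). \tag{A3}$$
For the last bound, return to the unscaled integration variable and differentiate the kernels. A constant may be subtracted from $n$, because it contributes a constant to $I_1$ and zero to $I_2$. Then (A2) applies.

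Choose $\delta_0$ so that $n>0$ on $[-2\delta_0,2\delta_0]$ and $I_1\ge1$ whenever $|\xi|,R,|\varepsilon|\le\delta_0$. For $|\xi|\le\delta_0$, the function
$$\Theta_R/R=4t-\int n(s)\,|s-\alpha|^{-3}ds$$
increases strictly with $R$ from $-\infty$ to $4t$. It has a unique zero $R(\xi)=O(t^{-1/3})$, at which $\Theta_{RR}>0$.

Direct differentiation gives $\Theta_{\xi\xi}+\Theta_{RR}+\Theta_R/R=0$. Along the curve $R(\xi)$ we thus have
$$\frac{d\Theta_\xi}{d\xi}=-\Theta_{RR}-\frac{\Theta_{\xi R}^2}{\Theta_{RR}}<0.$$
On the same curve $\Theta_\xi=-2(x+4t\xi)+O(\sqrt t)$, because $2tR^2=I_1\ge1$. For small $\delta$ this changes sign on $[-\delta_0,\delta_0]$. Hence there is a unique critical point, and it is nondegenerate. Equations (A1) and (A3) give (8), and in particular $d\asymp e^{-\pi\nu}$.

## Appendix B: The phase functions

Let $r=\sqrt{1+z^2}\sim z$, cut along $[-i,i]$. Then
$$H=r\Big[\nu z+I_2-\frac12\int\frac{n(\xi+Rs)\,ds}{\sqrt{1+s^2}\,(s-z)}\Big].$$
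The bracket vanishes at $z=i$, by (A1). By dominated convergence, $H-\theta\to\Theta/2$ as $z\to\infty$ in $\mathrm{Im}\,z\ge1/2$.

Write $n=-(L+\bar L)/2\pi$, and deform the two parts of the integral onto the slits $\pm i[1,\infty)$. Including the residue at $s=z$, we get
$$H=\pm(G+\tfrac i2L)\qquad\text{for }\pm\mathrm{Re}\,z>0,\ \mathrm{Im}\,z>0, \tag{B1}$$
where, with the principal root,
$$G=\sqrt{1+z^2}\left[\nu z+I_2+\frac1{2\pi}\int_1^\infty\Big(\frac{L(is)}{is-z}-\frac{\overline{L(is)}}{is+z}\Big)\frac{ds}{\sqrt{s^2-1}}\right].$$
The function $G=G^*$ is analytic off the slits, even when $a$ has a real zero.

Since $L(is)=O(1/s)$, dominated convergence shows that $\pm G-\theta$ has a limit as $\mathrm{Re}\,z\to\pm\infty$ in any horizontal strip. By (B1), this limit is $\Theta/2$.

If $L$ is replaced by the constant $-\pi\nu$ and $I_2$ by zero, then $G$ and $H$ become $\nu g_0$ and $\nu h$, where
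$$g_0=z\sqrt{1+z^2}+\mathrm{arsinh}\,z,\qquad h=2\int_i^zr\,dz.$$
Applying (A2) to $L+\pi\nu$ gives
$$G=\nu g_0+O(1+|z|),\qquad H=\nu h+rB,\qquad |B|\le C\big[1+(\mathrm{Im}\,z)^{-1/2}\big]. \tag{B2}$$
The first estimate holds for $|\mathrm{Im}\,z|\le2$, at a fixed distance from the slits. The function $B$ is analytic for $\mathrm{Im}\,z>0$ and vanishes at $i$. Its bound follows from the Cauchy–Schwarz inequality.

Integration along a segment gives
$$-\tfrac32h=(y-1)^{3/2}g(y),\qquad g=3\int_0^1\sqrt{s\,[2+s(y-1)]}\,ds.$$
For $\mathrm{Re}\,y>0$ we have $|g|\asymp(1+|y|)^{1/2}$ and $|\arg g|<\pi/4$, and $\arg g$ has the sign of $\mathrm{Im}\,y$. Hence $H/\nu h$ is analytic there. It equals $1+O(1/\nu)$ near $y=1$, and $1+O(\nu^{-1/2})$ for $\mathrm{Re}\,y\ge1/\nu$.

This defines the branch $Z=(y-1)(\nu g)^{2/3}(H/\nu h)^{2/3}$. It satisfies
$$Z=2\nu^{2/3}(y-1)\,[1+O(|y-1|+1/\nu)]\qquad\text{near }y=1, \tag{B3}$$
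$$\arg Z=\arg(y-1)+\tfrac23\arg g+O(\nu^{-1/2}). \tag{B4}$$

Fix a small $\rho>0$ and then $0<\rho'\ll\rho$. For $s>0$, the derivative $\partial_s\mathrm{Im}\,h(i+s)=2\,\mathrm{Im}\sqrt{s^2+2is}$ is positive, and it tends to $2$ at infinity. In the first quadrant, the vertical derivative of $\mathrm{Im}\,h$ is $2\,\mathrm{Re}\,r\in[0,2+2|z|]$. Together with $h(-\bar z)=\overline{h(z)}$ and (B2), this gives
$$\pm\mathrm{Im}\,H\ge c\nu|\mathrm{Re}\,z|-C(1+|z|)\qquad\text{for }\pm\mathrm{Re}\,z\ge\rho/4,\ \ \mathrm{Im}\,z\ge1-\rho'. \tag{B5}$$

## Appendix C: Asymptotics of the Jost solutions

In this appendix and the next, $a$ stands for $a_0$, and $\beta=-b$. Define
$$(U,\tilde U)=\Lambda J^0_-e^{-i\pi\sigma_3/4},\qquad(\tilde V,V)=\Lambda J^0_+e^{-i\pi\sigma_3/4},\qquad\Lambda=e^{-i(\Theta-\pi/2)\sigma_3/2}.$$
Equation (3) and its inverse become
$$\begin{aligned}U&=a\tilde V+i\beta V,&\qquad\tilde U&=i\beta^*\tilde V+a^*V,\\ \tilde V&=a^*U-i\beta\tilde U,& V&=a\tilde U-i\beta^*U.\end{aligned} \tag{C1}$$
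For bounded $z$, the quantities $a$, $a^*$, $\beta-1$ and $\beta^*-1$ are all $O(d)=O(e^{-\pi\nu})$.

*Local matrices.* Let $\mathbb D$ be the union of the closed discs of radius $\rho/2$ about $\pm i$. Cover the $z$-plane by
$$\Omega_D=\{|z-i|<\rho\},\qquad\Omega_T=\{\mathrm{Im}\,z>1-\rho'\}\setminus\mathbb D,$$
$$\Omega_\pm=\{|\mathrm{Im}\,z|<1+\rho',\ \pm\mathrm{Re}\,z>-\rho'\}\setminus\mathbb D,$$
and the mirror images of $\Omega_D$ and $\Omega_T$ in the real axis.

Let $N=(N_1,N_2)$, with columns as in (21). It has unit determinant and is bounded outside $\mathbb D$. At infinity, $N=1+\sigma_1/2iz+O(z^{-2})$. Its continuations $N_\pm$ across $[-i,i]$ from $\pm\mathrm{Re}\,z>0$ satisfy $N_-=N_+\,i\sigma_1$.

On $\Omega_T$, $\Omega_+$ and $\Omega_-$ we define the analytic matrices
$$E_T=a^{-1/2}(U,V)e^{iH\sigma_3}N^{-1},\quad E_+=(\tilde V,V)e^{iG\sigma_3}N_+^{-1},\quad E_-=(U,\tilde U)e^{-iG\sigma_3}N_-^{-1}.$$
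Each tends to the identity at infinity in its domain, by (4) and Appendix B. For a column continued beyond its own half-plane we also use (C1). For example, $\tilde V=(U-i\beta V)/a$ in the upper half of $\Omega_+$, where $\beta\to0$ and eventually $|e^{2i\theta}|\le1$.

For the disc we use three solutions of $Y''=-ZY$:
$$Y_\pm=2\sqrt\pi\,e^{\mp i\pi/12}\mathrm{Ai}(e^{\mp i\pi/3}Z),\qquad Y_0=Y_++iY_-=2\sqrt\pi\,e^{i\pi/4}\mathrm{Ai}(-Z).$$
Write $[Y]=\frac12(\mu Ye_--i\mu^{-1}Y'e_+)$. The Airy asymptotics [17] give
$$\begin{aligned}
[Y_+]&\simeq N_1e^{-iH},&&-\tfrac{2\pi}3<\arg Z<\tfrac{4\pi}3,\\
[Y_-]&\simeq-N_2e^{iH},&&-\tfrac{4\pi}3<\arg Z<\tfrac{2\pi}3,\\
[Y_0]&\simeq N_1e^{-iH},&&-2\pi<\arg Z<0,\\
[Y_0]&\simeq-iN_2e^{iH},&&0<\arg Z<2\pi.
\end{aligned} \tag{C2}$$
The relative errors are $O(1/|H|)$ on closed subsectors.

Define $E_D$ on $\Omega_D$ by
$$E_D[Y_+]=a^{-1/2}U,\qquad E_D[Y_-]=-a^{-1/2}\beta V.$$
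It is analytic, since the Wronskian of $Y_\pm$ is a nonzero constant. By (C1) we have the exact identities
$$a^{1/2}\tilde V=E_D[Y_0],\qquad a^{1/2}\tilde U=i\beta^{-1}E_D\big([Y_0]-aa^*[Y_+]\big). \tag{C3}$$
On the mirror domains we use $\sigma_2\overline{E(\bar z)}\sigma_2$. The matrices $E_\pm$ already have this symmetry.

*Overlaps.* We claim that $E_j=E_l\,[1+O(\nu^{-1}e^{-|z|})]$ wherever two domains meet. Up to symmetry there are three cases.

1. On $\Omega_T\cap\Omega_+$ and $\Omega_T\cap\Omega_-$, respectively, (B1) and (C1) give
$$E_TN=E_+N\begin{pmatrix}1&0\\i\beta e^{2iH}&1\end{pmatrix},\qquad E_TN=E_-N\begin{pmatrix}1&-i\beta^*e^{-2iH}\\0&1\end{pmatrix}.$$
The off-diagonal entries are $O(e^{-c\nu(1+|z|)})$ by (B5).

2. On $\Omega_+\cap\Omega_-$,
$$E_-N_-=E_+N_+\begin{pmatrix}ae^{-2iG}&i\beta^*\\i\beta&a^*e^{2iG}\end{pmatrix}.$$
For $|s|<1$ we have $|g_0(is)|=2\int_0^{|s|}\sqrt{1-s'^2}\,ds'<\pi/2$. For small $\rho'$, (B2) therefore gives $|\mathrm{Im}\,G|\le(\pi/2-c)\nu$ on this overlap. The last matrix is $i\sigma_1+O(e^{-c\nu})$.

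3. On the overlaps of $\Omega_D$ with $\Omega_T$, $\Omega_+$ and $\Omega_-$, Eq. (B3) puts $\arg Z$ in small neighborhoods of $[-\frac\pi2,\frac\pi2]$, $[-\pi,-\frac\pi2]$ and $[\frac\pi2,\pi]$. Also $c\nu\le|H|\le\pi\nu/2$ there. By (B1), the matrices $E_TN$, $E_+N_+$ and $E_-N_-$ equal
$$(a^{-1/2}U,\,a^{-1/2}V)e^{iH\sigma_3},\quad(a^{1/2}\tilde V,\,a^{-1/2}V)e^{iH\sigma_3},\quad(a^{-1/2}U,\,a^{1/2}\tilde U)e^{iH\sigma_3}.$$
By (C2) and (C3), each is $E_D[N+O(1/\nu)]$, with $N$ and $H$ continued from the appropriate side. The extra term in (C3) contributes only $aa^*e^{-2iH}=O(e^{-\pi\nu})$.

*Gluing.* Take a fixed smooth partition of unity $\chi_j$, with bounded gradients, subordinate to the cover. The matrix $E=\sum_j\chi_jE_j$ is smooth and bounded, and it tends to the identity at infinity. On the domain of $E_l$,
$$\bar\partial E=\sum_j(\bar\partial\chi_j)(E_j-E_l)=E\,\mathcal W,\qquad\mathcal W=O(\nu^{-1}e^{-|z|}).$$
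The Cauchy–Pompeiu formula reads
$$E(z)=1+\frac1\pi\iint\frac{E(s)\mathcal W(s)}{z-s}\,d^2s.$$
It gives $\sup\|E\|\le1+C\nu^{-1}\sup\|E\|$, so $\sup\|E\|\le2$ for large $\nu$. Substituting this back, we find in every domain
$$E_j=1+O\Big(\frac1{\nu(1+|z|)}\Big). \tag{C4}$$

Finally, (4) implies $2iz(E_T)_{12}\to ie^{-i\Theta}\psi^0/R-1$ as $z\to i\infty$. Hence
$$\psi^0=-iRe^{i\Theta}+O(R/\nu). \tag{C5}$$
Since $|P_{12}|\le1/2$ in (9), this proves (13) for $\varepsilon\le R/\nu$.

## Appendix D: The dressing vector

Let $\varepsilon>R/\nu$, and evaluate everything at $k=i\varepsilon$. There $\beta=1$ and $a^*=0$. We show that the orthogonal projectors onto $\tilde V$ and $[Y_0]$ differ by $O(\nu^{-1}(1+|z|)^{-1})$.

If $z\in\Omega_D$, this follows directly from (C3) and (C4). In particular, no accuracy is lost near the zeros of the Airy function.

Outside $\Omega_D$, the matrices $N^{\pm1}$ are bounded and $|H|\asymp\nu(1+|z|)^2$. The errors in (C2) are therefore of the permitted size. Three cases remain.

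1. Suppose $\mathrm{Im}\,z\le1$. For $\mathrm{Re}\,z\ge0$ we have $\tilde V\propto E_+N_1$. For $\mathrm{Re}\,z<0$ we have $\tilde V=-i\tilde U\propto E_-N_2$. By (B4), $\arg Z$ lies within $o(1)$ of $[-\frac{7\pi}6,-\frac\pi2]$ or $[\frac\pi2,\frac{7\pi}6]$, respectively. The last two lines of (C2) give the same directions for $[Y_0]$.

2. Suppose $\mathrm{Im}\,z>1$ and $|\arg Z|\le\pi/2$. By (C1),
$$a^{1/2}\tilde V=E_T\,(N_1e^{-iH}-iN_2e^{iH}). \tag{D1}$$
The first two lines of (C2) give the same combination for $[Y_0]=[Y_+]+i[Y_-]$. Its two terms cannot cancel, since $N^{-1}$ is bounded.

3. Suppose $\mathrm{Im}\,z>1$ and $|\arg Z|>\pi/2$. Then $|\arg(y-1)|\ge\pi/4$ by (B4), so $|\mathrm{Re}\,z|\ge\max(\rho/2,\,c|z|)$. By (B5), one term of (D1) is smaller than the other by a factor $e^{-c\nu|z|}$. The dominant term is the one given for $[Y_0]$ by the last two lines of (C2).

By (12), $[Y_0]\propto e_++i\tau e_-=(1+i\tau,\,1-i\tau)^T$. Undoing the gauge $\Lambda$ gives
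$$P_{12}=-ie^{i\Theta}\,\frac{1-|\tau|^2+2i\,\mathrm{Re}\,\tau}{2(1+|\tau|^2)}+O\Big(\frac1{\nu(1+|z|)}\Big).$$
Since $\varepsilon=R\,\mathrm{Im}\,z$, the error in $4\varepsilon P_{12}$ is $O(R/\nu)$. Together with (9) and (C5), this completes the proof of (13) and (14).

## References

[1] Y. Miao, E. Ilievski and O. Gamayun, *Interplay of Solitons and Radiation in One-Dimensional Bose Gases*, arXiv:1810.11409.

[2] J. Satsuma and N. Yajima, Prog. Theor. Phys. Suppl. **55**, 284 (1974).

[3] V. E. Zakharov and S. V. Manakov, Sov. Phys. JETP **44**, 106 (1976).

[4] M. Borghese, R. Jenkins and K. D. T.-R. McLaughlin, Ann. Inst. H. Poincaré C **35**, 887 (2018).

[5] J. Holmer and M. Zworski, *Breathing patterns in nonlinear relaxation*, arXiv:0809.1842.

[6] B. A. Malomed, Theor. Math. Phys. **69**, 1079 (1986); see also the discussion in Ref. [1].

[7] S. Kamvissis, Commun. Math. Phys. **180**, 325 (1996).

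[8] D. H. Peregrine, J. Austral. Math. Soc. B **25**, 16 (1983).

[9] M. Bertola and A. Tovbis, Comm. Pure Appl. Math. **66**, 678 (2013), arXiv:1004.1828.

[10] P. Deift and X. Zhou, Ann. of Math. **137**, 295 (1993); P. Deift, S. Venakides and X. Zhou, Comm. Pure Appl. Math. **47**, 199 (1994).

[11] S. Kamvissis, K. D. T.-R. McLaughlin and P. D. Miller, *Semiclassical Soliton Ensembles for the Focusing Nonlinear Schrödinger Equation* (Princeton, 2003); A. Tovbis, S. Venakides and X. Zhou, Comm. Pure Appl. Math. **57**, 877 (2004).

[12] X. Zhou, Comm. Pure Appl. Math. **42**, 895 (1989); D. Bilman and P. D. Miller, arXiv:1710.06568.

[13] K. D. T.-R. McLaughlin and P. D. Miller, Int. Math. Res. Pap. **2006**, 48673.

[14] L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, 1987).

[15] E. A. Kuznetsov, Sov. Phys. Dokl. **22**, 507 (1977); Y.-C. Ma, Stud. Appl. Math. **60**, 43 (1979).

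[16] V. B. Matveev and M. A. Salle, *Darboux Transformations and Solitons* (Springer, 1991).

[17] *NIST Digital Library of Mathematical Functions*, Secs. 9.2, 9.7 and 9.9.
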